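\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal estimation under L-moment conditions\\ when only the mean is finite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Broniatowski and Decurninge introduced minimum divergence estimators for models defined by L-moment conditions, and proved consistency and asymptotic normality when the variance is finite. We assume only that the L-moments exist. The estimator is then strongly consistent. Taken jointly with its Lagrange multiplier, it converges at rate $n^{-1/2}$ if and only if the variance is finite; otherwise we find its exact rate and all its limit laws. The loss of rate can be avoided. Leaving the ends of the quantile function free in the divergence restores $\sqrt n$-asymptotic normality under a rank condition, which for the Pareto and Weibull models means one extra L-moment per heavy tail. This condition is necessary for locally uniform $\sqrt n$-estimation. When it holds we obtain the efficiency bound and attain it. When it fails we obtain the local minimax rate, for an open dense set of parameters. Finally, no estimator is both efficient under finite variance and $\sqrt n$-consistent at all laws with moments of every order less than two.
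\end{abstract}

\tableofcontents

\section{Motivation and notation}

The L-moments of a real random variable $X$, introduced by Hosking \cite{hosking90}, are the numbers
\[
\lambda_r=\frac1r\sum_{k=0}^{r-1}(-1)^k\binom{r-1}{k}\E[X_{r-k:r}],
\]
where $X_{1:r}\le\dots\le X_{r:r}$ is an ordered sample of $r$ independent copies of $X$. They exist as soon as $\E|X|<\infty$, which explains their use for heavy-tailed data. Broniatowski and Decurninge \cite{BD} studied the semiparametric models in which $\lambda_2,\dots,\lambda_{l+1}$ are given functions of a parameter $\theta\in\R^d$ and the distribution is otherwise arbitrary. Their two main examples, with $l=3$ and $\theta=(\sigma,\nu)$, are the following.

\begin{example}\label{exP}
The Pareto model consists of all laws whose L-moments of orders $2,\dots,l+1$ are those of the quantile function $Q_\theta(u)=\sigma\int_0^u(1-t)^{-\nu-1}dt$, for some $\sigma>0$ and $\nu<1$. In particular
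\begin{equation}\label{gpd}
\lambda_2=\frac{\sigma}{(1-\nu)(2-\nu)},\qquad
\lambda_3=\lambda_2\frac{1+\nu}{3-\nu},\qquad
\lambda_4=\lambda_3\frac{2+\nu}{4-\nu}.
\end{equation}
\end{example}

\begin{example}\label{exW}
The Weibull model is defined in the same way from $Q_\theta(u)=\sigma(-\log(1-u))^{1/\nu}$, with $\sigma>0$ and $\nu>0$.
\end{example}

The estimator $\hat\theta_n$ of \cite{BD} minimizes a divergence between quantile measures. Theorems 7.1 and 7.2 of that paper state its consistency in probability and its asymptotic normality, jointly with a Lagrange multiplier $\hat\xi_n$. Both assume a finite variance. They therefore leave out the laws for which L-moments are most needed, including the generalized Pareto law with $\nu=0.7$ used in the simulations of \cite{BD}. They also leave open whether $\hat\theta_n$ is optimal.

Much is known about a single L-statistic. Stigler \cite{stigler} proved the central limit theorem used in \cite{BD}, and Mason and Shorack \cite{MS} gave necessary and sufficient conditions for asymptotic normality. For non-normal limits see Barczyk, Janssen and Pauly \cite{BJP}. Weights which vanish at the ends of $(0,1)$ are a classical remedy for heavy tails, as in the trimmed L-moments of Elamir and Seheult \cite{ES} and Hosking \cite{hosking07}. On the side of estimation, Al Mohamad \cite{AM} extended the method of \cite{BD} to mixtures. Alvarez, Chiann and Morettin \cite{ACM} obtained efficiency in parametric families by letting the number of L-moments grow; they require the quantile function to be square integrable over the range which is used. Issoufou Anaroua and Poudyal \cite{IP} determined, in two parametric families, the weights for which an L-estimator has finite asymptotic variance. For ordinary moment conditions with finite variance the efficiency bound is due to Chamberlain \cite{chamberlain}. We know of no earlier optimal rate or efficiency bound for the models of \cite{BD} when the variance is infinite.

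Our results assume no moment beyond the first.

\begin{itemize}
\item The estimator $\hat\theta_n$ is strongly consistent, and $\sqrt n(\hat\theta_n-\theta_0,\hat\xi_n)$ is tight if and only if the variance is finite. For every law with infinite variance we find the exact rate, and we characterize the existence of a limit law (Theorems \ref{thCons}, \ref{thMain} and \ref{thStable}).
\item The same theorems cover versions of the estimator in which one or both ends of the quantile function are left free. Under a rank condition, freeing the heavy ends gives $\sqrt n$-asymptotic normality. In Examples \ref{exP} and \ref{exW} with $l\ge4$, a single estimator achieves this for all tails with a finite mean.
\item These estimators lead to the local minimax rate and, in the $\sqrt n$ case, to the exact constant (Theorems \ref{thEff} and \ref{thRate}).
\item The efficient estimator depends on which tails are heavy. One would like a single estimator which is efficient at all laws. We show that none exists (Theorem \ref{thNo}).
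\end{itemize}

Sections \ref{secL} and \ref{secD} present the tools and the estimators. Sections \ref{secA} and \ref{secO} contain the theorems, and Section \ref{secE} returns to the two examples. The longer proofs are in the Appendix.

We identify a law with its distribution function $F$. Its quantile measure $\mathbf F^{-1}$ is the Stieltjes measure of its quantile function on $(0,1)$, so that $\int_0^1 k\,d\mathbf F^{-1}=\int_\R k(F(x))dx$ when $k(0)=k(1)=0$. We write $\|G-F\|_1=\int_\R|G-F|dx$, and $|\cdot|$ for the Euclidean norm or the cardinality of a set. The sample $X_1,\dots,X_n$ is iid with empirical distribution function $F_n$. Its law is $F_0$ unless another law appears as a subscript of $\Prob$ or $\E$. The constant $C$ does not depend on $n$ and may change from line to line.

\section{L-moments}\label{secL}

\subsection{Definition of the model and first order expansion}

Let $L=(L_1,\dots,L_l)^T$ be the vector of shifted Legendre polynomials, normalized by $L_r(1)=1$, and let $K(u)=\int_0^uL(t)dt$. The components of $L$ form a basis of the polynomials of degree at most $l$ with zero integral over $(0,1)$. Those of $K$ form a basis of the polynomials of degree at most $l+1$ which vanish at $0$ and $1$. If $F$ has a finite mean, then (see \cite{hosking90,BD})
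\[
m(F):=\int_\R K(F(x))dx=-(\lambda_2,\dots,\lambda_{l+1})^T.
\]
Given $\Theta\subset\R^d$ and $f:\Theta\to\R^l$, the model is the union of the sets
\[
\mathcal L_\theta=\{F\text{ with finite mean}:\ m(F)=f(\theta)\}.
\]
Put $m_n=m(F_n)$ and
\[
\Omega_F=\int_\R K(F(x))K(F(x))^Tdx,\qquad
Z_F(x)=\int_\R\big(1_{\{x\le y\}}-F(y)\big)L(F(y))dy.
\]
The function $Z_F$ is the influence function of $m$. It is centered under $F$. When $F$ has a finite variance, its covariance matrix is
\begin{equation}\label{Sigma}
\Sigma_F=\int Z_FZ_F^TdF=\iint(u\wedge u'-uu')L(u)L(u')^T\,\mathbf F^{-1}(du)\mathbf F^{-1}(du').
\end{equation}
We drop the subscript when $F=F_0$.

The index $j=0$ will refer to the left end of a distribution and $j=1$ to its right end. Set $Y_0(x)=\max(-x,0)$, $Y_1(x)=\max(x,0)$ and
\[
v_0=L(0)=(-1,1,-1,\dots)^T,\qquad v_1=-L(1)=(-1,-1,-1,\dots)^T.
\]
Part (b) of the next lemma is the usual differential approach to L-statistics (Boos \cite{boos}). Part (c) drives the whole paper: each tail acts on the L-moments along a single known direction.

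\begin{lemma}\label{lemL}
Let $F$ and $G$ have finite means. With $C$ depending only on $l$,
\begin{itemize}
\item[(a)] $|m(G)-m(F)|+\|\Omega_G-\Omega_F\|+\sup_x|Z_G(x)-Z_F(x)|\le C\|G-F\|_1$;
\item[(b)] $|m(G)-m(F)-\int Z_FdG|\le C\int_\R(G-F)^2dx$;
\item[(c)] $\sup_x|Z_F(x)-v_0Y_0(x)-v_1Y_1(x)|\le C\int|x|dF$;
\item[(d)] if the support of $F$ is an infinite set and $b^TZ_F=0$ $F$-a.s., then $b=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $K$, $KK^T$, $L$ and $u\mapsto uL(u)$ are Lipschitz on $[0,1]$. By Fubini's theorem $\int Z_FdG=\int(G-F)L(F)dx$, so (b) is Taylor's formula for $K$. Next, $|Z_F(0)|\le C\int|x|dF$ and
\begin{equation}\label{incr}
Z_F(x')-Z_F(x)=-\int_x^{x'}L(F(y))dy.
\end{equation}
Using $|L(F)-L(1)|\le C(1-F)$ on $(0,\infty)$ and $|L(F)-L(0)|\le CF$ on $(-\infty,0)$, we get (c). For (d), choose $x_1<\dots<x_{3l+2}$ in the support. The continuous function $b^TZ_F$ vanishes at these points. By (\ref{incr}), $b^TL$ has a zero in each of the disjoint intervals $[F(x_{3i+1}),F(x_{3i+2})]$, $0\le i\le l$. Hence $b^TL=0$.
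\end{proof}

Since $\E_G\int(F_n-G)^2dx=n^{-1}\int G(1-G)dx$, part (b) gives
\begin{equation}\label{lin}
\E_G\Big|m_n-m(G)-\frac1n\sum_{i=1}^nZ_G(X_i)\Big|\le\frac Cn\int|x|dG.
\end{equation}

\subsection{Tails and rates}

We call the end $j$ \emph{heavy} if $\E[Y_j(X)^2]=\infty$, and we denote by $S_*\subset\{0,1\}$ the set of heavy ends of $F_0$. Writing $Y_j$ for $Y_j(X)$, define
\[
U_j(y)=\int_0^y\E(Y_j-z)^+dz=\E\big[Y_j(Y_j\wedge y)-\tfrac12(Y_j\wedge y)^2\big].
\]
This function is nondecreasing, concave and $o(y)$ at infinity. It is unbounded exactly when $j\in S_*$, and
\begin{equation}\label{Ubounds}
\max\big\{\tfrac12\E(Y_j\wedge y)^2,\ y\,\E(Y_j-y)^+\big\}\le U_j(y)\le\E[Y_j(Y_j\wedge y)].
\end{equation}

\begin{definition}
For $S\subset\{0,1\}$ let $U^S=1+\sum_{j\notin S}U_j$. The rate $\rho_n^S$ is the unique positive solution of $n\rho^2=U^S(n\rho)$.
\end{definition}

The sequence $n\rho_n^S$ is a variant of the $K$-function of Klass \cite{klass}. Since $U^S(y)/y$ decreases to $0$, the rate $\rho_n^S$ decreases to $0$, and $\rho_n^S\ge n^{-1/2}$. If $S\supset S_*$ then $\rho_n^S\asymp n^{-1/2}$. Otherwise $\sqrt n\rho_n^S\to\infty$. For instance, $\Prob(|X|>y)\asymp y^{-\alpha}$ with $1<\alpha<2$ gives $\rho_n^\emptyset\asymp n^{1/\alpha-1}$.

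\section{Minimum of $\varphi$-divergence estimators}\label{secD}

\subsection{Divergences with free ends}

Let $\varphi:\R\to[0,\infty]$ be convex and twice continuously differentiable near $1$, with $\varphi(1)=0$ and the normalization $\varphi''(1)=1$. This smoothness is implicit in the Taylor expansions of \cite{BD}, and it holds for all power divergences. The conjugate $\psi(t)=\sup_x\{tx-\varphi(x)\}$ is then $C^2$ near $0$, with $\psi(0)=0$ and $\psi'(0)=\psi''(0)=1$.

Let $s_i=X_{i+1:n}-X_{i:n}$ be the spacings. For $S\subset\{0,1\}$ put $E_S=\operatorname{span}\{v_j:j\in S\}$ and
\begin{equation}\label{primal}
D_n^S(\theta)=\inf\Big\{\sum_{i=1}^{n-1}\varphi(g_i)s_i\ :\ g\in\R^{n-1},\ \ \sum_{i=1}^{n-1}g_is_iK(i/n)-f(\theta)\in E_S\Big\}.
\end{equation}
The criterion of \cite{BD} is $D_n^\emptyset$, and their estimator $\hat\theta_n=\hat\theta_n^\emptyset$ is any minimizer of it over $\Theta$. To interpret the other cases, note that a quantile mass $1/\eps$ at distance $\eps$ from the end $j$ adds to $m$ a vector which tends to $v_j$ as $\eps\to0$. Thus (\ref{primal}) allows signed masses to be put at the ends in $S$ at no cost.

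\begin{definition}
For $S\ne\emptyset$, the estimator $\hat\theta_n^S$ is any local minimizer of $D_n^S$ whose distance to $\hat\theta_n$ is within $1/n$ of the infimum of this distance over all local minimizers.
\end{definition}

Estimators take an arbitrary value when they are not defined. If a choice is not measurable, probabilities are outer probabilities. We use the following hypotheses, which are those of \cite{BD} without the finite variance.

\begin{itemize}
\item[(A1)] $F_0\in\mathcal L_{\theta_0}$, and $f(\theta)\neq f(\theta_0)$ for $\theta\neq\theta_0$.
\item[(A2)] $\Theta$ is compact and $f$ is continuous.
\item[(A3)] $\Omega$ is nonsingular.
\item[(A4)] $\theta_0$ is interior to $\Theta$, $f$ is $C^1$ near $\theta_0$, and its Jacobian $J=J_f(\theta_0)$ has rank $d$.
\end{itemize}

Hypothesis (A3) holds as soon as the support of $F_0$ has more than $l$ points.

\begin{definition}
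The set $S$ is \emph{admissible} at $\theta$ if $J_f(\theta)t\in E_S$ implies $t=0$. When no point is mentioned, we mean $\theta=\theta_0$.
\end{definition}

Admissibility depends on $f$ and $\theta$ only. The empty set is admissible by (A4), and an admissible set satisfies $d+|S|\le l$.

\subsection{Dual representation and linearization}

The dual of (\ref{primal}) is
\begin{equation}\label{dual}
\sup_{\xi\perp E_S}\big\{\xi^Tf(\theta)-\Psi_n(\xi)\big\},\qquad
\Psi_n(\xi)=\sum_{i=1}^{n-1}\psi\big(\xi^TK(i/n)\big)s_i.
\end{equation}
Let $\hat\xi_n^S$ be its solution at $\theta=\hat\theta_n^S$. Let $B_S$ be a matrix whose columns are an orthonormal basis of $E_S^\perp$. For admissible $S$ define
\[
R_S=B_S(B_S^T\Omega B_S)^{-1}B_S^T,\qquad H_S=(J^TR_SJ)^{-1}J^TR_S,
\]
\[
P_S=R_S-R_SJH_S,\qquad A_S=\begin{pmatrix}H_S\\-P_S\end{pmatrix}.
\]
The kernel of $A_S$ is that of $R_S$, namely $E_S$. The following result is deterministic. Its error term involves only the part of $m_n-f(\theta)$ which is orthogonal to $E_S$, and this is what removes the influence of the freed tails.

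\begin{proposition}\label{propD}
Assume (A1)--(A4), let $S$ be admissible and let $\eta>0$. There is $\delta>0$ such that, whenever $\|F_n-F_0\|_1+|\theta-\theta_0|+1/n\le\delta$, the estimators $\hat\theta_n^S$ and $\hat\xi_n^S$ exist, $|\hat\theta_n^S-\theta_0|\le\eta$, and
\[
\left|\begin{pmatrix}\hat\theta_n^S-\theta\\ \hat\xi_n^S\end{pmatrix}-A_S\big(m_n-f(\theta)\big)\right|\le\eta\,\big|B_S^T\big(m_n-f(\theta)\big)\big|.
\]
The existence of $\hat\theta_n$ and the bound $|\hat\theta_n-\theta_0|\le\eta$ require only (A1)--(A3).
\end{proposition}

\section{Asymptotic properties of the estimators}\label{secA}

\begin{theorem}\label{thCons}
Under (A1)--(A3), $\hat\theta_n\to\theta_0$ almost surely. If (A4) also holds, then $\hat\theta_n^S\to\theta_0$ almost surely for every admissible $S$.
\end{theorem}

\begin{proof}
The integral of $|F_n-F_0|$ over $[-M,M]$ tends to $0$ a.s.\ by the Glivenko--Cantelli theorem. The integral over the complement is at most $n^{-1}\sum_i(|X_i|-M)^++\E(|X|-M)^+$. Hence $\|F_n-F_0\|_1\to0$ a.s., and Proposition \ref{propD} applies.
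\end{proof}

We now study the rate and the limit law of
\[
\Delta_n^S=\begin{pmatrix}\hat\theta_n^S-\theta_0\\ \hat\xi_n^S\end{pmatrix}.
\]

\begin{theorem}\label{thMain}
Assume (A1)--(A4) and let $S$ be admissible. Then
\begin{equation}\label{expansion}
\Delta_n^S=\frac1n\sum_{i=1}^nA_SZ(X_i)+o_P(\rho_n^S)=O_P(\rho_n^S).
\end{equation}
\begin{itemize}
\item[(i)] If $S\supset S_*$, then $A_SZ(X)$ is square integrable and
\[
\sqrt n\,\Delta_n^S\to_d\mathcal N_{d+l}\big(0,\operatorname{Var}(A_SZ(X))\big).
\]
\item[(ii)] If $S\not\supset S_*$ and $r_n>0$, then $r_n\Delta_n^S$ is tight if and only if $r_n\rho_n^S$ is bounded. In particular $\sqrt n\,\Delta_n^S$ is not tight.
\end{itemize}
\end{theorem}

Theorem 7.2 of \cite{BD} corresponds to $S=S_*=\emptyset$, and (ii) shows that its variance assumption is necessary. On the other hand, when $\{0,1\}$ is admissible, (i) applies to $\hat\theta_n^{\{0,1\}}$ with no condition on the tails, and the influence function is bounded.

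\begin{remark}\label{remCov}
For $S=S_*=\emptyset$, with $H=H_\emptyset$ and $P=P_\emptyset$, the limit covariance is
\[
\begin{pmatrix}H\Sigma H^T&-H\Sigma P\\-P\Sigma H^T&P\Sigma P\end{pmatrix}.
\]
The off-diagonal blocks are stated to be zero in \cite{BD}, but they need not be. Take $F_0$ uniform on $(0,1)$, $l=2$, $f(\theta)=(\theta-1/6,\theta)^T$ and $\theta_0=0$. With $m=f(0)$, we have $Z=m-K$ on $(0,1)$, so that $\Sigma=\Omega-mm^T$. As $H\Omega P=0$, we get $-H\Sigma P=(Hm)(Pm)^T$. This is nonzero, because $\Omega$ is diagonal and $m$ is not proportional to $J=(1,1)^T$.
\end{remark}

\begin{theorem}\label{thStable}
Assume (A1)--(A4) and $l\ge2$. Let $S$ be admissible with $S\not\supset S_*$. The following are equivalent.
\begin{itemize}
\item[(a)] For some $r_n>0$, $r_n\Delta_n^S$ converges in law to a limit which is not a.s.\ zero.
\item[(b)] $U^S$ is regularly varying at infinity with index $2-\alpha$ for some $\alpha\in[1,2]$, and $U_j/U^S$ has a limit $p_j$ at infinity for each $j\notin S$.
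\end{itemize}
In that case
\[
\Delta_n^S/\rho_n^S\to_d\sum_{j\notin S}V_j\,A_Sv_j,
\]
where the $V_j$ are independent and $\E e^{-sV_j}=\exp\{p_j\Gamma(3-\alpha)s^\alpha\}$ for $s\ge0$.
\end{theorem}

When $p_j>0$, the variable $V_j$ is normal for $\alpha=2$, totally skewed $\alpha$-stable for $1<\alpha<2$, and equal to $-p_j$ for $\alpha=1$. Whatever $d$ and $l$ are, the limit is carried by a line or a plane.

The matrix $R_S$ is in general not the optimal weight in the sense of Hansen \cite{hansen}. One Newton step corrects this. When $F_0$ has infinite support and $S\supset S_*$, Lemma \ref{lemL} allows us to define
\[
W_S=B_S\big(\operatorname{Var}(B_S^TZ(X))\big)^{-1}B_S^T,\qquad I_S=J^TW_SJ,
\]
with $W_S=0$ if $E_S=\R^l$. The matrix $I_S$ is nonsingular if and only if $S$ is admissible. With $W_n=B_S(B_S^T\Sigma_{F_n}B_S)^{-1}B_S^T$ and $J_n=J_f(\hat\theta_n^S)$, put
\begin{equation}\label{onestep}
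\tilde\theta_n^S=\hat\theta_n^S+(J_n^TW_nJ_n)^{-1}J_n^TW_n\big(m_n-f(\hat\theta_n^S)\big).
\end{equation}

\begin{corollary}\label{corOne}
Assume (A1)--(A4), let $F_0$ have infinite support, and let $S\supset S_*$ be admissible. Then
\begin{equation}\label{efflin}
\sqrt n(\tilde\theta_n^S-\theta_0)=\frac1{\sqrt n}\sum_{i=1}^nI_S^{-1}J^TW_SZ(X_i)+o_P(1)\to_d\mathcal N_d(0,I_S^{-1}),
\end{equation}
and
\[
n\big(m_n-f(\tilde\theta_n^S)\big)^TW_n\big(m_n-f(\tilde\theta_n^S)\big)\to_d\chi^2(l-d-|S|).
\]
Moreover $J_n^TW_nJ_n\to I_S$ in probability.
\end{corollary}

This gives confidence regions, and a test of the model, without estimating a tail index. It replaces Corollary 7.1 of \cite{BD}, whose assumption that $P\Sigma P$ is nonsingular cannot hold since $PJ=0$.

\section{Optimality of the estimators}\label{secO}

For $0<\eps\le1$ consider the neighborhood of $F_0$ in the model
\[
\mathcal V_\eps=\big\{(G,\theta):\ \theta\in\Theta,\ G\in\mathcal L_\theta,\ G\ll F_0,\ |dG/dF_0-1|\le\eps\big\}.
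\]

\subsection{The efficiency bound}

A loss $\ell:\R^d\to[0,\infty)$ is bowl-shaped if its sublevel sets are convex and symmetric about $0$.

\begin{theorem}\label{thEff}
Assume (A1)--(A4) and let $F_0$ have infinite support. Let $\bar\theta_n$ be any estimator and let $0<\eps\le1$.
\begin{itemize}
\item[(i)] If $S_*$ is admissible, then for every bounded continuous bowl-shaped $\ell$,
\[
\liminf_{n\to\infty}\sup_{(G,\theta)\in\mathcal V_\eps}\E_G\,\ell\big(\sqrt n(\bar\theta_n-\theta)\big)\ge\int\ell\,d\mathcal N_d(0,I_{S_*}^{-1}).
\]
The bound is attained:
\[
\lim_{\eps\to0}\limsup_{n\to\infty}\sup_{(G,\theta)\in\mathcal V_\eps}\E_G\,\ell\big(\sqrt n(\tilde\theta_n^{S_*}-\theta)\big)=\int\ell\,d\mathcal N_d(0,I_{S_*}^{-1}).
\]
\item[(ii)] If $S_*$ is not admissible, then for every $M>0$,
\[
\sup_{(G,\theta)\in\mathcal V_\eps}\Prob_G\big(\sqrt n|\bar\theta_n-\theta|>M\big)\to1.
\]
\end{itemize}
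\end{theorem}

\subsection{The minimax rate}

We call $\theta_0$ \emph{regular} if the family of admissible sets is the same at all $\theta$ near $\theta_0$. For each $S$, admissibility is an open condition on $\theta$. The regular points are therefore open and dense in any open set on which $f$ is $C^1$. Put
\[
\omega_n=\min\{\rho_n^S:\ S\text{ admissible}\},
\]
and let $S_n$ attain the minimum.

\begin{theorem}\label{thRate}
Assume (A1)--(A4), let $F_0$ have infinite support and let $\theta_0$ be regular. For every small enough $\eps>0$ there is $c>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{\bar\theta_n}\ \sup_{(G,\theta)\in\mathcal V_\eps}\Prob_G\big(|\bar\theta_n-\theta|\ge c\,\omega_n\big)\ge\frac14,
\]
whereas
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\sup_{(G,\theta)\in\mathcal V_\eps}\Prob_G\big(|\hat\theta_n^{S_n}-\theta|>M\omega_n\big)=0.
\]
\end{theorem}

One can take for $S_n$ the largest admissible set, unless $\{0\}$ and $\{1\}$ are admissible and $\{0,1\}$ is not. In that case one frees the heavier tail, so that $S_n$ depends on $F_0$.

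\begin{remark}
Regularity cannot be dropped. Let $l=2$, $d=1$, $\theta_0=0$ and $f(\theta)=m(F_0)+\theta v_1+\theta^3v_0$, where $F_0$ is a Pareto law with tail index $\alpha\in(1,6/5)$. Then $\omega_n\asymp n^{1/\alpha-1}$. But the component of $m_n$ orthogonal to $v_1$ estimates $\theta^3$ at rate $n^{-1/2}$, uniformly on $\mathcal V_\eps$ (Lemma \ref{lemU}). This gives the faster rate $n^{-1/6}$ for $\theta$.
\end{remark}

\subsection{Adaptation to the tails}

The set $S_*$ can be estimated when the heavy tails are not too thin. Suppose that $\liminf_{y\to\infty}y^2\Prob(Y_j>y)>0$ for every $j\in S_*$, and let
\[
\hat S_n=\Big\{j:\ \frac1n\sum_{i=1}^nY_j(X_i)^2>\sqrt{\log n}\Big\}.
\]
For $j\notin S_*$ the average converges to a finite limit. For $j\in S_*$ it is at least the average of $(Y_j(X_i)\wedge n^{1/4})^2$, which has mean at least $c\log n$ and variance at most $1$. So $\Prob(\hat S_n=S_*)\to1$. If $S_*$ is admissible, $\tilde\theta_n^{\hat S_n}$ then satisfies (\ref{efflin}) with $S=S_*$.

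The next theorem shows that, in every model, some such restriction on the tails is needed. Let $F\in\mathcal L_{\theta_0}$ have finite variance and infinite support. As usual, we call $\bar\theta_n$ \emph{efficient at $F$} if, under $F$,
\[
\sqrt n(\bar\theta_n-\theta_0)=\frac1{\sqrt n}\sum_{i=1}^n(J^T\Sigma_F^{-1}J)^{-1}J^T\Sigma_F^{-1}Z_F(X_i)+o_P(1).
\]
By Corollary \ref{corOne}, $\tilde\theta_n^\emptyset$ is efficient at all such $F$.

\begin{theorem}\label{thNo}
Assume (A1)--(A4). Let $\bar\theta_n$ be efficient at every $F\in\mathcal L_{\theta_0}$ whose support is bounded and infinite. Then there is $F^*\in\mathcal L_{\theta_0}$ such that
\begin{itemize}
\item the support of $F^*$ is bounded below and $\Omega_{F^*}$ is nonsingular;
\item $F^*$ has finite moments of all orders less than $2$;
\item under $F^*$, $\sqrt n|\bar\theta_n-\theta_0|\to\infty$ in probability along a subsequence.
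\end{itemize}
\end{theorem}

If $\{1\}$ is admissible, then $\hat\theta_n^{\{1\}}$ is $\sqrt n$-asymptotically normal at this same $F^*$. The failure is thus the price of efficiency at light-tailed laws. The proof hides a small mass far away, as in Bahadur and Savage \cite{BS}. The conflict between efficiency and protection against local bias is in the spirit of Bickel \cite{bickel}.

\begin{remark}
The theorem is sharp, in that no speed of divergence can be asserted. Let $\{1\}$ be admissible and let $t_n\to\infty$. Use $\tilde\theta_n^\emptyset$ if it lies within $t_n/\sqrt n$ of $\hat\theta_n^{\{1\}}$, and use $\hat\theta_n^{\{1\}}$ otherwise. This estimator is efficient wherever $\tilde\theta_n^\emptyset$ is, and its error is $O_P(t_n/\sqrt n)$ whenever $S_*\subset\{1\}$.
\end{remark}

\section{Applications: inference for the Pareto and Weibull models}\label{secE}

In Examples \ref{exP} and \ref{exW} we have $f(\theta)=-\int_0^1Q_\theta L\,du$. We take for $\Theta$ a compact set of parameters with $\theta_0$ in its interior.

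\begin{proposition}\label{propE}
In both models, for $l\ge2$, the map $f$ is one-to-one, and $S$ is admissible if and only if $|S|\le l-2$. In particular $\theta_0$ is regular. If $l=3$ and $F_0\in\mathcal L_{\theta_0}$ has infinite variance, then $r_n(\hat\theta_n-\theta_0)$ is tight if and only if $r_n\rho_n^\emptyset$ is bounded.
\end{proposition}

With the three L-moments used in \cite{BD}, the rate of $\hat\theta_n$ itself is therefore set by the heavier tail, while the optimal rate is set by the lighter one. With four L-moments the optimal rate is $n^{-1/2}$ whatever the tails.

\begin{example}
Take the Pareto model with $l=3$, and let $F_0$ be the generalized Pareto law with $1/2<\nu<1$. Then $\hat\theta_n$ has exact rate $n^{\nu-1}$, with a stable limit of index $1/\nu$. For $\nu=0.7$ the rate is $n^{-0.3}$.

Freeing the right end leaves two equations for two parameters, so that $\hat\xi_n^{\{1\}}=0$ for large $n$. Write $m_n=-(\hat\lambda_2,\hat\lambda_3,\hat\lambda_4)^T$ and $r=(\hat\lambda_3-\hat\lambda_4)/(\hat\lambda_2-\hat\lambda_3)$. By (\ref{gpd}), $\hat\theta_n^{\{1\}}=\tilde\theta_n^{\{1\}}$ is then given, for every $\varphi$, by
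\[
\hat\nu=\frac{4r-1}{r+1},\qquad
\hat\sigma=\tfrac12(\hat\lambda_2-\hat\lambda_3)(2-\hat\nu)(3-\hat\nu).
\]
This is a plug-in form of a trimmed L-moment estimator; see \cite{hosking07}. Theorem \ref{thEff} shows that it attains the semiparametric bound at every law of the model with $S_*=\{1\}$.
\end{example}

\appendix
\section{Proofs}

We write $B$ for $B_S$ when $S$ is fixed.

\subsection{Proof of Proposition \ref{propD}}

The general scheme is that of Newey and Smith \cite{NS} and of \cite{BD}, but no stochastic order is used. Put $e_n=\|F_n-F_0\|_1$. All limits are taken as $e_n+|\theta-\theta_0|+1/n\to0$.

\medskip\noindent\textbf{First step: duality.}
Choose $r>0$ such that $1/2\le\psi''(\xi^TK(u))\le2$ for $|\xi|\le r$ and $u\in[0,1]$. By (A3) and Lemma \ref{lemL}(a), for small $e_n$ the eigenvalues of the Hessian of $\Psi_n$ on this ball lie in a fixed interval $[c_1,c_2]\subset(0,\infty)$. Since $\Psi_n(0)=0$ and $\nabla\Psi_n(0)=m_n$,
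\begin{equation}\label{quad}
\tfrac12c_1|\xi|^2\le\Psi_n(\xi)-\xi^Tm_n\le\tfrac12c_2|\xi|^2\qquad(|\xi|\le r).
\end{equation}
For $\vartheta\in\Theta$ put $z=B^T(f(\vartheta)-m_n)$. By Fenchel's inequality, $D_n^S(\vartheta)\ge\xi^Tf(\vartheta)-\Psi_n(\xi)$ for all $\xi\perp E_S$. Taking $\xi$ in the direction of $Bz$, with length $\min(r,|z|/c_2)$, we get
\begin{equation}\label{lowD}
D_n^S(\vartheta)\ge\tfrac12|z|\min(r,|z|/c_2).
\end{equation}

Suppose now that $|z|<c_1r/2$. By (\ref{quad}), the concave function in (\ref{dual}) is negative for $2|z|/c_1<|\xi|\le r$. It vanishes at $0$ and is strictly concave on the ball. It therefore has a unique maximizer $\xi(\vartheta)$, and
\begin{equation}\label{foc}
|\xi(\vartheta)|\le2|z|/c_1,\qquad B^T\big(f(\vartheta)-\nabla\Psi_n(\xi(\vartheta))\big)=0.
\end{equation}
Hence $g_i=\psi'(\xi(\vartheta)^TK(i/n))$ is feasible in (\ref{primal}), and it gives equality in Fenchel's inequality. So $D_n^S(\vartheta)$ equals the value of (\ref{dual}), which is at most $|z|^2/(2c_1)$. By the implicit function theorem, $\xi(\vartheta)$ is a $C^1$ function of $f(\vartheta)$. Thus, where $|z|<c_1r/2$, the function $D_n^S$ is continuous, and its gradient is $J_f(\vartheta)^T\xi(\vartheta)$ wherever $f$ is $C^1$.

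\medskip\noindent\textbf{Second step: localization.}
Since $|m_n-f(\theta_0)|\le Ce_n$, we have $D_n^S(\theta_0)\le Ce_n^2$. By (\ref{lowD}),
\begin{equation}\label{loc}
D_n^S(\vartheta)\le D_n^S(\theta_0)\quad\Longrightarrow\quad|B^T(f(\vartheta)-f(\theta_0))|\le Ce_n.
\end{equation}
The inequality on the right defines a compact set on which $D_n^S$ is continuous. So $D_n^S$ attains its minimum on every compact subset of $\Theta$ containing $\theta_0$. For $S=\emptyset$ this shows that $\hat\theta_n$ exists and $f(\hat\theta_n)\to f(\theta_0)$. Then $\hat\theta_n\to\theta_0$ by (A1) and (A2).

If (A4) holds and $S$ is admissible, then $|B^T(f(\vartheta)-f(\theta_0))|\ge c|\vartheta-\theta_0|$ on a fixed closed ball around $\theta_0$. By (\ref{loc}), a minimizer of $D_n^S$ over this ball lies within $Ce_n$ of $\theta_0$, and so it is a local minimizer. Therefore
\[
|\hat\theta_n^S-\theta_0|\le2|\hat\theta_n-\theta_0|+Ce_n+1/n\to0,
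\]
and $\hat\xi_n^S\to0$ by (\ref{foc}).

\medskip\noindent\textbf{Conclusion.}
Averaging derivatives along segments, we can write
\[
f(\hat\theta_n^S)-f(\theta)=\bar J(\hat\theta_n^S-\theta),\qquad
\nabla\Psi_n(\hat\xi_n^S)=m_n+\bar\Omega\hat\xi_n^S,
\]
with $\bar J\to J$ and $\bar\Omega\to\Omega$. Put $\hat\xi_n^S=B\zeta$. Equation (\ref{foc}) and the vanishing of the gradient of $D_n^S$ give
\[
\begin{pmatrix}B^T\bar J&-B^T\bar\Omega B\\0&J_f(\hat\theta_n^S)^TB\end{pmatrix}
\begin{pmatrix}\hat\theta_n^S-\theta\\ \zeta\end{pmatrix}
=\begin{pmatrix}B^Ty\\0\end{pmatrix},\qquad y=m_n-f(\theta).
\]
With unknowns $(t,\zeta)$, the limiting system reads $B\zeta=R_S(Jt-y)$ and $J^TB\zeta=0$. Its only solution is $t=H_Sy$, $B\zeta=-P_Sy$. The limiting square matrix is thus invertible, and the result follows from the continuity of matrix inversion.\qed

\subsection{Proof of Theorem \ref{thMain}}

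The first lemma is stated uniformly, for later use.

\begin{lemma}\label{lemU}
Uniformly over laws $G$ with $dG/dF_0\le2$, we have $\E_G\|F_n-G\|_1\to0$ and, for every $S$ and every $j\notin S$,
\[
\E_G\Big|\frac1n\sum_{i=1}^nY_j(X_i)-\E_GY_j\Big|\le C\rho_n^S,\qquad
\E_G\big|B_S^T(m_n-m(G))\big|\le C\rho_n^S.
\]
The last bound also holds for $S=\{0,1\}$.
\end{lemma}

\begin{proof}
Pointwise, $\E_G|F_n-G|\le\min\{2G(1-G),n^{-1/2}\}$ and $G(1-G)\le4F_0(1-F_0)$. Dominated convergence gives the first claim. Let $\kappa=n\rho_n^S$, so that $U^S(\kappa)/n=(\rho_n^S)^2$ and $U^S(\kappa)/\kappa=\rho_n^S$. Split $Y_j$ into $Y_j\wedge\kappa$ and $(Y_j-\kappa)^+$. By (\ref{Ubounds}), the first expectation in the display is at most
\[
\big(2\E(Y_j\wedge\kappa)^2/n\big)^{1/2}+4\E(Y_j-\kappa)^+\le6\rho_n^S.
\]
By Lemma \ref{lemL}(c), $B^TZ_G$ equals $\sum_{j\notin S}B^Tv_jY_j$ up to a uniformly bounded function. The last claim follows from (\ref{lin}) and $\rho_n^S\ge n^{-1/2}$.
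\end{proof}

Proposition \ref{propD} with $\theta=\theta_0$, Lemma \ref{lemU} and (\ref{lin}) give (\ref{expansion}). If $S\supset S_*$, then $A_SZ(X)$ is square integrable by Lemma \ref{lemL}(c), because $A_Sv_j=0$ for $j\in S$. Part (i) follows from the central limit theorem.

Now let $S\not\supset S_*$ and $\kappa_n=n\rho_n^S$, so that $n/\kappa_n^2\to0$. For a sequence $b_n\asymp\kappa_n$ and $j\notin S$, put
\[
V_{j,n}=\frac1{b_n}\sum_{i=1}^n\big(Y_j(X_i)-\E Y_j\big).
\]
These variables are tight by Lemma \ref{lemU}. The bounded part of $Z$ is negligible at this scale, so (\ref{expansion}) becomes
\begin{equation}\label{heavy}
\frac n{b_n}\Delta_n^S=\sum_{j\notin S}V_{j,n}A_Sv_j+o_P(1).
\end{equation}
For $s>0$ define
\begin{equation}\label{Lambda}
\Lambda_j(s)=\E[e^{-sY_j}-1+sY_j]=s^2\int_0^\infty e^{-sy}dU_j(y).
\end{equation}
The second equality is Taylor's formula with integral remainder.

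\begin{lemma}\label{lemLap}
For fixed $t_j\ge0$, with all sums over $j\notin S$,
\begin{equation}\label{laplace}
\log\E\exp\Big(-\sum t_jV_{j,n}\Big)=n\sum\Lambda_j(t_j/b_n)+o(1)=O(1).
\end{equation}
The variables $\exp(-\sum t_jV_{j,n})$ are uniformly integrable. If all $t_j$ are positive, then (\ref{laplace}) has a positive lower limit, and no subsequence of $\sum t_jV_{j,n}$ tends to $0$ in probability.
\end{lemma}

\begin{proof}
Since $Y_0Y_1=0$, we have $\E\exp(-\sum t_jY_j/b_n)=1-z_n$, where
\[
z_n=\sum t_j\E Y_j/b_n-\sum\Lambda_j(t_j/b_n),\qquad0\le z_n\le C/b_n.
\]
The first equality follows from $n\log(1-z_n)=-nz_n+O(n/b_n^2)$. As $U_j$ is nondecreasing and concave with $U_j(0)=0$, (\ref{Lambda}) gives $e^{-1}s^2U_j(1/s)\le\Lambda_j(s)\le2s^2U_j(1/s)$. For the same reason $s^2U_j(\kappa_n/s)$ lies between $sU_j(\kappa_n)$ and $s^2U_j(\kappa_n)$. Since $n/\kappa_n^2=1/U^S(\kappa_n)$, we obtain
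\begin{equation}\label{sandwich}
e^{-1}\min(s,s^2)\frac{U_j(\kappa_n)}{U^S(\kappa_n)}\le n\Lambda_j(s/\kappa_n)\le2\max(s,s^2)\frac{U_j(\kappa_n)}{U^S(\kappa_n)}.
\end{equation}
The sum over $j\notin S$ of these ratios tends to $1$. This proves the upper and lower bounds on (\ref{laplace}). The upper bound for $2t_j$ gives uniform integrability. If a subsequence of $\sum t_jV_{j,n}$ tended to $0$ in probability, then (\ref{laplace}) would tend to $0$ along it.
\end{proof}

If $l\ge2$, the vectors $A_Sv_j$, $j\notin S$, are linearly independent, since $v_0,v_1$ are independent and $\ker A_S=E_S$. If $l=1$, then $S=\emptyset$ and $A_Sv_0=A_Sv_1\neq0$. In both cases some linear form takes the value $1$ at each of these vectors. By (\ref{heavy}) with $b_n=\kappa_n$ and Lemma \ref{lemLap}, no subsequence of $\Delta_n^S/\rho_n^S$ tends to $0$ in probability. Hence $r_n\Delta_n^S$ is not tight when $r_n\rho_n^S$ is unbounded. Together with (\ref{expansion}), this proves (ii).\qed

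\subsection{Proof of Theorem \ref{thStable}}

We use two classical results.
\begin{itemize}
\item If $g$ is monotone, $b_n\to\infty$, and $ng(b_nx)$ has a finite positive limit for every $x>0$, then $g$ is regularly varying and the limit is a multiple of the corresponding power of $x$ (Feller \cite[Section VIII.8, Lemma 3]{feller}).
\item Let $U$ be nondecreasing with $U(0)=0$, let $g$ be slowly varying, and let $c,\beta\ge0$. Then $U(y)/(y^\beta g(y))\to c$ as $y\to\infty$ if and only if $s^\beta\int_0^\infty e^{-sy}dU(y)/g(1/s)\to c\,\Gamma(1+\beta)$ as $s\to0$ (Karamata's theorem, \cite[Theorem 1.7.1]{BGT}).
\end{itemize}

Assume (b) and take $b_n=\kappa_n$. By (\ref{Lambda}) and Karamata's theorem, $n\Lambda_j(s/\kappa_n)\to p_j\Gamma(3-\alpha)s^\alpha$. By Lemma \ref{lemLap}, every subsequential limit of the tight vector $(V_{j,n})_{j\notin S}$ has Laplace transform $\exp\{\Gamma(3-\alpha)\sum p_jt_j^\alpha\}$ on the positive orthant. A Laplace transform which is finite on an open set determines the law. So (\ref{heavy}) gives the stated limit. It is not zero, because $\sum p_j=1$ and the vectors $A_Sv_j$ are independent.

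Conversely, assume (a). By Theorem \ref{thMain}(ii), $r_n\rho_n^S$ is bounded. By (\ref{expansion}) it is bounded away from $0$. Thus $b_n=n/r_n\asymp\kappa_n$. By (\ref{heavy}) and the independence of the vectors $A_Sv_j$, the vector $(V_{j,n})_{j\notin S}$ converges in law. Lemma \ref{lemLap} shows that $n\Lambda_j(s/b_n)$ has a finite limit $\gamma_j(s)$ for each $s>0$. By (\ref{sandwich}), each $\gamma_j$ is either identically zero or everywhere positive, and their sum is positive.

Apply Feller's lemma to $y\mapsto\Lambda(1/y)$, where $\Lambda=\sum_{j\notin S}\Lambda_j$. We find that $\Lambda$ is regularly varying at $0$ with some index $\alpha$, and that $\sum\gamma_j(s)=cs^\alpha$. By (\ref{sandwich}), $1\le\alpha\le2$. The same lemma shows that each nonzero $\gamma_j$ is a multiple of a power, which forces $\gamma_j(s)=p_jcs^\alpha$ for some $p_j\geq0$. The convergence to $\gamma_j$ is locally uniform by monotonicity. Also $b_{n+1}/b_n$ is bounded, because $\rho_n^S$ is nonincreasing. Hence $\Lambda_j(s)/\Lambda(s)\to p_j$ as $s\to0$. Karamata's theorem now gives
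\[
\frac{U_j(y)}{y^2\Lambda(1/y)}\to\frac{p_j}{\Gamma(3-\alpha)}\qquad(y\to\infty).
\]
Since $U^S$ is unbounded, this is (b).\qed

\subsection{Proof of Corollary \ref{corOne}}\label{secOne}

For $(G,\theta)\in\mathcal V_\eps$ we have $\|G-F_0\|_1\le\eps\,\E|X|$. By Lemma \ref{lemL}(a), (A1) and (A2), it follows that
\begin{equation}\label{shrink}
\sup_{(G,\theta)\in\mathcal V_\eps}\big(\|G-F_0\|_1+|\theta-\theta_0|\big)\to0\qquad(\eps\to0).
\end{equation}
For later use, we let the sample be drawn from $G_n$, where $(G_n,\theta_n)\in\mathcal V_{\eps_n}$ and $\eps_n\to0$. By Lemma \ref{lemU}, $\|F_n-F_0\|_1\to0$ in probability.

The function $B^TZ$ is in $L^2(F_0)$, $dG_n/dF_0\to1$ uniformly, and $\sup_x|Z_{G_n}-Z|\to0$. So the variables $|B^TZ_{G_n}(X)|^2$ are uniformly integrable under $G_n$, and the covariance of $B^TZ_{G_n}(X)$ tends to $\Sigma_B=\operatorname{Var}_{F_0}(B^TZ(X))$. Put $y_n=m_n-f(\theta_n)$. Lindeberg's theorem and (\ref{lin}) give
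\[
\sqrt nB^Ty_n\to_d\mathcal N(0,\Sigma_B).
\]
By the weak law of large numbers for uniformly integrable arrays, the average of $B^TZ(X_i)Z(X_i)^TB$ tends to $\Sigma_B$. Since $\sup_x|Z_{F_n}-Z|\to0$ in probability, so does $B^T\Sigma_{F_n}B$. Thus $W_n\to W_S$ in probability.

By Proposition \ref{propD}, $\hat\theta_n^S-\theta_n=O_P(n^{-1/2})$. Therefore $J_n\to J$ and
\[
B^T\big(m_n-f(\hat\theta_n^S)\big)=B^Ty_n-B^TJ_n(\hat\theta_n^S-\theta_n)+o_P(n^{-1/2}).
\]
Substituting in (\ref{onestep}), we get
\begin{equation}\label{drift}
\sqrt n(\tilde\theta_n^S-\theta_n)=I_S^{-1}J^TW_S\sqrt n\,y_n+o_P(1)\to_d\mathcal N_d(0,I_S^{-1}).
\end{equation}
For $G_n=F_0$ this is (\ref{efflin}). Finally, up to $o_P(1)$, the vector $\sqrt n\,\Sigma_B^{-1/2}B^T(m_n-f(\tilde\theta_n^S))$ is the projection of $\sqrt n\,\Sigma_B^{-1/2}B^Ty_n$ on the orthogonal complement of the range of $\Sigma_B^{-1/2}B^TJ$. This complement has dimension $l-|S|-d$, which gives the chi-square limit.\qed

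\subsection{Proof of Theorem \ref{thEff}}

The lower bounds need perturbations of $F_0$ which satisfy the nonlinear constraints exactly. Here ``centered'' refers to $F_0$.

\begin{lemma}\label{lemP}
Let $F_0$ have a finite mean and infinite support. There are a bounded centered function $w:\R\to\R^l$ and constants $\delta,C>0$ with the following property. Let $h$ be centered with $\sup|h|\le1/2$, let $a\in\R^l$, and suppose that
\[
\gamma:=|a-\E[hZ]|+\E h^2\le\delta.
\]
Then for some $c\in\R^l$ with $|c|\le C\gamma$, the function $1+h+c^Tw$ is the density with respect to $F_0$ of a law $G$ such that $m(G)=m(F_0)+a$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemL}(d), the vectors $\E[gZ]$, with $g$ bounded and centered, fill $\R^l$. Choose $w$ such that $\E[Zw^T]$ is the identity matrix. If $G$ has density $1+g$, then $G(x)-F_0(x)=\operatorname{Cov}(g(X),1_{\{X\le x\}})$, so that $(G-F_0)^2\le F_0(1-F_0)\,\E g^2$. By Lemma \ref{lemL}(b),
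\[
\mathcal R(g):=m(G)-m(F_0)-\E[gZ]\quad\text{satisfies}\quad|\mathcal R(g)|\le C\,\E g^2.
\]
For small $c$, the map $c\mapsto a-\E[hZ]-\mathcal R(h+c^Tw)$ is well defined and continuous, and its norm is at most $C_1(\gamma+|c|^2)$. If $\delta$ is small, it sends the ball of radius $2C_1\gamma$ into itself. Brouwer's theorem gives a fixed point, which is the required $c$.
\end{proof}

\noindent\textbf{First step: least favorable scores.}
For $a\in\R^l$ let
\[
q(a)=\inf\{\E h^2:\ h\text{ bounded and centered},\ \E[hZ]=a\}.
\]
This function is finite and convex, so it equals its biconjugate. For $b\in\R^l$,
\[
\sup_a\{2b^Ta-q(a)\}=\sup_h\{2\E[h\,b^TZ]-\E h^2\}=\E(b^TZ)^2\in[0,\infty].
\]
The last supremum is approached by centered truncations of $b^TZ$. By Lemma \ref{lemL}(c), it is finite if and only if $b\perp E_{S_*}$. Therefore
\[
q(a)=\sup_{b\perp E_{S_*}}\{2b^Ta-\E(b^TZ)^2\}=a^TW_{S_*}a.
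\]
Given $\eta>0$, apply this to each column of $J$. We obtain a bounded centered $h=(h_1,\dots,h_d)^T$ with $\E[Zh^T]=J$, such that the diagonal entries of $I^\eta=\E[hh^T]$ exceed those of $I_{S_*}$ by at most $\eta$. Also $t^TI^\eta t\ge q(Jt)=t^TI_{S_*}t$ for all $t$. Hence $I^\eta\to I_{S_*}$ as $\eta\to0$. Each $I^\eta$ is nonsingular, since $t^Th=0$ a.s.\ implies $Jt=0$.

\medskip\noindent\textbf{Second step: lower bounds.}
For small $t\in\R^d$ apply Lemma \ref{lemP} to $t^Th$ and $a=f(\theta_0+t)-f(\theta_0)$. Here $\gamma=o(|t|)$. We get laws $G_t\in\mathcal L_{\theta_0+t}$ with densities $1+t^Th+o(|t|)$, uniformly in $x$. This family is differentiable in quadratic mean at $t=0$, with Fisher information $I^\eta$. Moreover $(G_t,\theta_0+t)\in\mathcal V_\eps$ for small $t$.

For such a family, the local asymptotic minimax theorem \cite[Theorem 8.11]{vdV} states that every estimator and every bowl-shaped loss satisfy
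\[
\sup_{T\text{ finite}}\liminf_{n\to\infty}\max_{t\in T}\E_{G_{t/\sqrt n}}\ell\big(\sqrt n(\bar\theta_n-\theta_0)-t\big)\ge\int\ell\,d\mathcal N_d\big(0,(I^\eta)^{-1}\big).
\]
Letting $\eta\to0$ gives the lower bound in (i). If $S_*$ is not admissible, the smallest eigenvalue of $I^\eta$ tends to $0$. For $\ell(z)=1_{\{|z|>M\}}$ the right side then tends to $1$, which proves (ii).

\medskip\noindent\textbf{Conclusion.}
If the bound in (i) were not attained, there would be $\eps_n\to0$ and $(G_n,\theta_n)\in\mathcal V_{\eps_n}$ along which the risk of $\tilde\theta_n^{S_*}$ does not converge to it. This contradicts (\ref{drift}).\qed

\subsection{Proof of Theorem \ref{thRate}}

Take $\delta$ from Proposition \ref{propD} with $\eta=1$, valid for all admissible sets. By (\ref{shrink}) and Lemma \ref{lemU}, for small $\eps$ the hypothesis of that proposition holds with probability tending to $1$, uniformly on $\mathcal V_\eps$. On this event $|\hat\theta_n^S-\theta|\le C|B_S^T(m_n-m(G))|$. Lemma \ref{lemU} and Markov's inequality give the upper bound.

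For the lower bound, let $\rho_{j,n}=\rho_n^{\{1-j\}}$ be the rate due to the end $j$ alone. Since $(1+U_j(y))/y$ is nonincreasing, $U^\emptyset(n\rho)\le n\rho^2$ at $\rho=\rho_{0,n}+\rho_{1,n}$. Hence $\rho_n^\emptyset\le\rho_{0,n}+\rho_{1,n}$. Fix a small $\eta>0$. The constants below do not depend on $\eta$.

\medskip\noindent\textbf{First step: an alternative parameter.}
We claim that for large $n$ there is $\theta_n$ with $|\theta_n-\theta_0|=\eta\omega_n$ and
\begin{equation}\label{decomp}
a:=f(\theta_n)-f(\theta_0)=a'+a_0v_0+a_1v_1,\qquad|a'|\le C\eta n^{-1/2},\quad|a_j|\le C\eta\rho_{j,n}.
\end{equation}
If $\{0,1\}$ is admissible, then $\omega_n=n^{-1/2}$ and any direction will do. Otherwise the set $\{j:\rho_{j,n}\ge\omega_n/2\}$ is not admissible: if it were, its rate would be at most the sum of the remaining $\rho_{j,n}$, which is less than $\omega_n$.

Let $S$ be a minimal non-admissible subset of this set. Removing one element of $S$ makes it admissible, so $B_S^TJ$ has rank exactly $d-1$. By regularity, $B_S^TJ_f(\theta)$ has rank $d-1$ for all $\theta$ near $\theta_0$. By the constant rank theorem, $B_S^Tf$ is constant along a curve through $\theta_0$. Choose $\theta_n$ on this curve. Then $a\in E_S$ and $|a|\le C\eta\omega_n$, which gives (\ref{decomp}).

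\medskip\noindent\textbf{Second step: an alternative law.}
We tilt $F_0$ by truncated linear functions; similar tilts are used for the mean in \cite{DLSV}. Put $\kappa_j=n\rho_{j,n}$, $g_j=\min(Y_j/\kappa_j,1)$ and $\beta_j=\E[g_jY_j]$. By (\ref{Ubounds}) and the equation $\kappa_j^2=n(1+U_j(\kappa_j))$,
\[
\E g_j^2\le\frac2n,\qquad\beta_j\ge\frac{U_j(\kappa_j)}{\kappa_j}\ge\rho_{j,n}-n^{-1/2}.
\]
Since $g_jY_{1-j}=0$, Lemma \ref{lemL}(c) gives $\E[g_jZ]=\beta_jv_j+O(n^{-1/2})$. Hence
\[
h=\sum_{j=0}^1\frac{a_j}{\beta_j+n^{-1/2}}(g_j-\E g_j)
\]
satisfies $\sup|h|\le C\eta$, $\E h^2\le C\eta^2/n$ and $|a-\E[hZ]|\le C\eta n^{-1/2}$. Lemma \ref{lemP} gives $G_n\in\mathcal L_{\theta_n}$ with
\[
|dG_n/dF_0-1|\le C\eta,\qquad\E(dG_n/dF_0-1)^2\le C\eta^2/n.
\]

\noindent\textbf{Conclusion.}
For small $\eta$, we have $(G_n,\theta_n)\in\mathcal V_\eps$, and the chi-square divergence of $G_n^{\otimes n}$ from $F_0^{\otimes n}$ is at most $e^{C\eta^2}-1\le1$. Their total variation distance is then at most $1/2$. So any estimator errs by at least $\eta\omega_n/2$, with probability at least $1/4$, under one of the two laws.\qed

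\subsection{Proof of Theorem \ref{thNo}}

Let $\mathcal C$ be the set of laws in $\mathcal L_{\theta_0}$ whose support is bounded and infinite. For $F\in\mathcal C$, both $\Sigma_F$ and $\Omega_F$ are nonsingular. Let
\[
\mathcal C^*=\{F\in\mathcal C:\ J^T\Sigma_F^{-1}v_1\ne0\}.
\]

\noindent\textbf{First step: $\mathcal C^*$ is not empty.}
Let $\mu_0=\mathbf F_0^{-1}$, and let $\pi$ be a probability on $(0,1)$ with an atom at every rational. For small $\eps>0$ put
\[
\mu=(1+a^TK)1_{[\eps,1-\eps]}\,\mu_0+\eps\pi.
\]
By (A3), the linear equation $\int Kd\mu=f(\theta_0)$ has a solution $a\in\R^l$ which tends to $0$ with $\eps$. So for small $\eps$, the measure $\mu$ is positive and finite and has an atom at every rational. It is the quantile measure of some $F\in\mathcal C$.

Suppose that $\mathcal C^*$ is empty. Let $J_1$ be the first column of $J$, and consider the nonzero polynomials $p=L^T\Sigma_F^{-1}J_1$ and $q=L^T\Sigma_F^{-1}v_1$. Let $\tau$ be a signed measure carried by finitely many rationals, with $\int Kd\tau=0$. For small $|t|$, $\mu+t\tau$ is the quantile measure of some $F_t\in\mathcal C$, so that $J_1^T\Sigma_{F_t}^{-1}v_1=0$. Differentiating at $t=0$ with the help of (\ref{Sigma}), we find $\int\Phi\,d\tau=0$, where
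\[
\Phi(u)=\int(u\wedge u'-uu')\big[p(u)q(u')+q(u)p(u')\big]\mu(du').
\]
Since this holds for all such $\tau$, the function $\Phi$ agrees on the rationals with a linear combination of the components of $K$. By continuity, $\Phi$ is a polynomial. But its right and left derivatives at $u$ differ by $-2p(u)q(u)\mu(\{u\})$. So $pq$ vanishes at every rational of $(0,1)$, a contradiction.

\medskip\noindent\textbf{Second step: hiding one atom.}
Let $F\in\mathcal C^*$, $k\ge1$ and $\delta>0$. We claim that for every large $n$ there is $G\in\mathcal C^*$, with the same left endpoint as $F$, such that
\begin{equation}\label{claim}
\int(1+|x|^{2-1/k})\,|dG-dF|\le\delta,\qquad
\Prob_G\big(\sqrt n|\bar\theta_n-\theta_0|>k\big)\ge1-2/k.
\end{equation}
Put $I_F=J^T\Sigma_F^{-1}J$ and $b=I_F^{-1}J^T\Sigma_F^{-1}v_1\ne0$. Fix $M>0$ so large that $\mathcal N_d(-Mb,I_F^{-1})$ gives mass more than $1-1/k$ to $\{|z|>k\}$. For small $c\in\R^l$, let $F_c$ have density $1+c^T\Sigma_F^{-1}Z_F$ with respect to $F$. Let
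\[
G_{n,c}=\Big(1-\frac1{kn}\Big)F_c+\frac1{kn}1_{[x_n,\infty)},\qquad x_n=kM\sqrt n.
\]
Consider the ball $|c+Mv_1/\sqrt n|\le n^{-1/2}$. Uniformly on it, $\int(G_{n,c}-F)^2dx=O(1/n)$. Also $\int Z_FdF_c=c$ and $Z_F(x_n)=x_nv_1+O(1)$. Lemma \ref{lemL}(b) therefore gives
\[
m(G_{n,c})-m(F)=c+Mv_1/\sqrt n+O(1/n).
\]
For large $n$, the continuous map $c\mapsto c-m(G_{n,c})+m(F)$ sends the ball into itself. It has a fixed point $c_n=-Mv_1/\sqrt n+O(1/n)$, and $G_n=G_{n,c_n}$ belongs to $\mathcal C$.

Since $x_n^{2-1/k}/n\to0$, the integral in (\ref{claim}) tends to $0$ for $G=G_n$. In particular $\sup_x|Z_{G_n}-Z_F|\to0$, so that
\[
\Sigma_{G_n}\to\Sigma_F+kM^2v_1v_1^T,\qquad
J^T\Sigma_{G_n}^{-1}v_1\to\frac{J^T\Sigma_F^{-1}v_1}{1+kM^2v_1^T\Sigma_F^{-1}v_1}\ne0.
\]
Thus $G_n\in\mathcal C^*$ for large $n$.

Under $F$, the log-likelihood ratio of $F_{c_n}^{\otimes n}$ to $F^{\otimes n}$ is
\[
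-\frac M{\sqrt n}\sum_{i=1}^nv_1^T\Sigma_F^{-1}Z_F(X_i)-\frac{M^2}2v_1^T\Sigma_F^{-1}v_1+o_P(1).
\]
As $\bar\theta_n$ is efficient at $F$, this ratio and $\sqrt n(\bar\theta_n-\theta_0)$ are jointly asymptotically normal, with covariance $-Mb$. By Le Cam's third lemma \cite[Example 6.7]{vdV}, $\sqrt n(\bar\theta_n-\theta_0)\to_d\mathcal N_d(-Mb,I_F^{-1})$ under $F_{c_n}$. The total variation distance between $G_n^{\otimes n}$ and $F_{c_n}^{\otimes n}$ is at most $1/k$. This proves (\ref{claim}).

\medskip\noindent\textbf{Conclusion.}
Start from $F^{(0)}\in\mathcal C^*$, $n_0=1$ and a small $\delta_0\in(0,1)$. For $k\geq 1$, apply the second step to $F^{(k-1)}$ with $\delta=\delta_02^{-k}/n_{k-1}$. This gives $n_k>n_{k-1}$ and $F^{(k)}\in\mathcal C^*$. For each $\beta<2$, the sequence $F^{(k)}$ is Cauchy in total variation with weight $1+|x|^\beta$. Its limit $F^*$ has moments of all orders less than $2$, and its support is bounded below. Since $\|G-F\|_1\le\int|x|\,|dG-dF|$, Lemma \ref{lemL}(a) shows that $F^*\in\mathcal L_{\theta_0}$, and that $\Omega_{F^*}$ is nonsingular if $\delta_0$ is small. Finally, the total variation distance between $F^*$ and $F^{(k)}$ is at most $2^{-k}/n_k$. Hence
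\[
\Prob_{F^*}\big(\sqrt{n_k}\,|\bar\theta_{n_k}-\theta_0|>k\big)\ge1-2/k-2^{-k},
\]
which completes the proof.\qed

\subsection{Proof of Proposition \ref{propE}}

In both models
\[
\log Q_\theta'(u)=a_1(\theta)+a_2(\theta)\phi(u)-\log(1-u),
\]
where $\phi$ is strictly increasing and $\theta\mapsto(a_1,a_2)$ is one-to-one with nonsingular Jacobian. For the Pareto model, $(a_1,a_2)=(\log\sigma,\nu)$ and $\phi(u)=-\log(1-u)$. For the Weibull model, $(a_1,a_2)=(\log(\sigma/\nu),1/\nu-1)$ and $\phi(u)=\log(-\log(1-u))$. Let $q$ be either $t^T\nabla_\theta Q_\theta$ with $t\ne0$, or $Q_\theta-Q_{\theta'}$ with $\theta\ne\theta'$. Then $q$ is integrable and $q'$ has at most one zero in $(0,1)$.

Let $|S|\le l-2$ and suppose that $\int_0^1qL\,du\in E_S$. Let $\mathcal P$ be the space of polynomials of degree at most $l$ which vanish on $S$. Then $\int pq=0$ for all $p\in\mathcal P$ with $\int p=0$. So there is a constant $c$ such that $\int p\,(q-c)=0$ for all $p\in\mathcal P$. By Rolle's theorem, $q-c$ has at most two zeros. Take for $p$ the polynomial with simple roots at the points of $S$ and at the sign changes of $q-c$. Then $p\in\mathcal P$ and $p\,(q-c)$ has constant sign, a contradiction. This proves that $S$ is admissible and that $f$ is one-to-one. Sets with $|S|>l-2$ are excluded by dimension.

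Now let $l=3$ and let $F_0$ have infinite variance. Then $\mu_0=\mathbf F_0^{-1}$ has infinite support, so (A3) holds. Since $\sigma$ is a scale parameter, $f(\theta_0)=Jt$ with $t=(\sigma_0,0)^T$. Put $b=\Omega^{-1}f(\theta_0)$, so that $b^T=t^T(J^T\Omega^{-1}J)H_\emptyset$. By (\ref{heavy}),
\[
t^T(J^T\Omega^{-1}J)(\hat\theta_n-\theta_0)/\rho_n^\emptyset=(b^Tv_0)V_{0,n}+(b^Tv_1)V_{1,n}+o_P(1).
\]
By Lemma \ref{lemLap} and (\ref{expansion}), it suffices to show that $b^Tv_0$ and $b^Tv_1$ are positive.

The polynomial $k=b^TK-1$ has degree at most $4$, and $\int kK\,d\mu_0=\Omega b-f(\theta_0)=0$. It is thus orthogonal to $u(1-u)p(u)$ for every $p$ of degree at most $2$. So it changes sign at least three times in $(0,1)$. Since $k(0)=k(1)=-1$, it has four simple roots there, and all the zeros of $k'$ lie between them. Therefore $b^Tv_0=k'(0)>0$ and $b^Tv_1=-k'(1)>0$.\qed

\begin{thebibliography}{99}

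\bibitem{AM} D. Al Mohamad. Semiparametric two-component mixture models under L-moments constraints. arXiv:1606.08535.

\bibitem{ACM} L. A. F. Alvarez, C. Chiann and P. A. Morettin. Inference on model parameters with many L-moments. arXiv:2210.04146.

\bibitem{BS} R. R. Bahadur and L. J. Savage. The nonexistence of certain statistical procedures in nonparametric problems. \emph{Ann. Math. Statist.} 27 (1956), 1115--1122.

\bibitem{BJP} A. Barczyk, A. Janssen and M. Pauly. The asymptotics of L-statistics for non i.i.d.\ variables with heavy tails. \emph{Probab. Math. Statist.} 31 (2011), 285--299.

\bibitem{bickel} P. J. Bickel. Parametric robustness: small biases can be worthwhile. \emph{Ann. Statist.} 12 (1984), 864--879.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{boos} D. D. Boos. A differential for L-statistics. \emph{Ann. Statist.} 7 (1979), 955--959.

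\bibitem{BD} M. Broniatowski and A. Decurninge. Estimation for models defined by conditions on their L-moments. arXiv:1409.5928, 2014. Statements are quoted from the arXiv version.

\bibitem{chamberlain} G. Chamberlain. Asymptotic efficiency in estimation with conditional moment restrictions. \emph{J. Econometrics} 34 (1987), 305--334.

\bibitem{DLSV} T. Dang, J. C. H. Lee, M. Song and P. Valiant. Optimality in mean estimation: beyond worst-case, beyond sub-Gaussian, and beyond $1+\alpha$ moments. arXiv:2311.12784.

\bibitem{ES} E. A. H. Elamir and A. H. Seheult. Trimmed L-moments. \emph{Comput. Statist. Data Anal.} 43 (2003), 299--314.

\bibitem{feller} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, second edition. Wiley, 1971.

\bibitem{hansen} L. P. Hansen. Large sample properties of generalized method of moments estimators. \emph{Econometrica} 50 (1982), 1029--1054.

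\bibitem{hosking90} J. R. M. Hosking. L-moments: analysis and estimation of distributions using linear combinations of order statistics. \emph{J. Roy. Statist. Soc. Ser. B} 52 (1990), 105--124.

\bibitem{hosking07} J. R. M. Hosking. Some theory and practical uses of trimmed L-moments. \emph{J. Statist. Plann. Inference} 137 (2007), 3024--3039.

\bibitem{IP} A. Issoufou Anaroua and C. Poudyal. Flexible L-estimation of the enriched truncated exponentiated generalized family of distributions. arXiv:2612.25615.

\bibitem{klass} M. J. Klass. Precision bounds for the relative error in the approximation of $E|S_n|$ and extensions. \emph{Ann. Probab.} 8 (1980), 350--367.

\bibitem{MS} D. M. Mason and G. R. Shorack. Necessary and sufficient conditions for asymptotic normality of L-statistics. \emph{Ann. Probab.} 20 (1992), 1779--1804.

\bibitem{NS} W. K. Newey and R. J. Smith. Higher order properties of GMM and generalized empirical likelihood estimators. \emph{Econometrica} 72 (2004), 219--255.

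\bibitem{stigler} S. M. Stigler. Linear functions of order statistics with smooth weight functions. \emph{Ann. Statist.} 2 (1974), 676--693.

\bibitem{vdV} A. W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.

\end{thebibliography}

\end{document}
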